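\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{claim}{Claim}
\newcommand{\proof}{\noindent{\bf proof:} }
\newcommand{\qed}{\par\noindent{\bf QED}\medskip}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Quantum Gibbs Sampling Without a Spectral Gap,\\
and the Cost of a Cold Start}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

This paper gives a new quantum circuit for Gibbs sampling of a classical
Bayesian network. Suppose that classical annealed importance sampling, with
$T$ Gibbs updates per run and a final rejection step, accepts a run with
probability $p$. One classical sample then costs $T/p$ updates. Our circuit
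prepares a coherent sample with $\tilde O(\sqrt{T/p})$ coherent updates. It
needs no assumption about spectral gaps or mixing times, and its cost is
optimal up to the square root of a logarithm. We also prove that a spectral
gap and a starting state are not enough for a quantum speedup. Given only a
gap $\delta$ and a starting state of probability $P(x_0)$, a quantum algorithm
can need $\Omega(\delta^{-1}\log\frac{1}{P(x_0)})$ queries to output one
sample, as many as the classical Gibbs sampler. The conjectured general
quadratic speedup of Markov chain mixing is therefore false in the black box
model.

\section{Introduction}

By a q-sample of a probability distribution $\pi$ we mean the state
$\ket{\pi}=\sum_x\sqrt{\pi(x)}\ket{x}$. Measuring it yields a classical sample
of $\pi$. In this paper, $\pi$ is the distribution of the unobserved nodes of
a Bayesian net, given the evidence $e$.

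In Refs.\cite{TucGibbs,Quibbs}, Tucci gave an algorithm and a code generator,
Quibbs, for preparing $\ket{\pi}$. Its circuits use
$\tilde O(1/\sqrt{\delta P(x_0)})$ Szegedy steps, where $\delta$ is the gap of
the Gibbs sampler and $P(x_0)$ is the probability of the starting state. The
latter is usually exponentially small in the number of nodes. In
Ref.\cite{LYC}, Low et al.\ used rejection sampling to reach a cost
$O(1/\sqrt{P(e)})$, which is usually exponential in the amount of evidence.

In Refs.\cite{Somma,WA,HW}, these exponentials are avoided by annealing
through $\ell$ overlapping distributions, at a cost
$\tilde O(\ell/\sqrt{\delta})$. In Ref.\cite{CAG}, Cornelissen et al.\
amortized the cost of the individual steps. In Ref.\cite{Zhang}, Zhang replaced
$1/\delta$ by a warm-start mixing time. All of these annealing bounds require
the intermediate chains to mix.

Classical annealed importance sampling \cite{Jar,Neal} has no such
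requirement, since it corrects for poor mixing with a weight. Amplitude
amplification lowers its cost from $T/p$ to $T/\sqrt{p}$, but it does not
shorten a run, and it leaves the sample entangled with the history of the run.
Weights of this kind have been used for state preparation in
Refs.\cite{Ohzeki,Holmes}, without a square root in the number of updates.

This paper has two main results. The first (Claim \ref{cl-upper}) is a circuit
that takes the square root of the whole cost $T/p$ and outputs a clean
q-sample. One ingredient is known: Ref.\cite{FRQSP} recently extended the
fast-forwarding of Ref.\cite{QFF} to ordered products of noncommuting
projectors. Gibbs updates are projectors, but their bare product does not in
general give a q-sample. Our contribution is to put the weight and the
rejection step inside such a product, using one small extra register.

The second result (Claim \ref{cl-lower}) concerns the setting of Quibbs
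itself, where one has a single chain and a starting state. It has long been
conjectured that about $\delta^{-1/2}$ quantum steps, times logarithms, suffice
to sample in that setting; see Refs.\cite{Richter,Orsucci,HW}. The obstacles
known to us apply only to q-samples \cite{AT} or to restricted kinds of quantum
walks \cite{AAKV,AST}. We prove a tight lower bound that applies to every
quantum query algorithm, even one that only outputs a classical sample.

Throughout, AIS stands for annealed importance sampling, random variables that
label nodes are underlined, and $\tilde O$ hides logarithmic factors. All
results are analytical. No software accompanies this paper.

\section{Inputs and Outputs}
\label{sec-io}

Let $x$ be the state of the unobserved nodes, stored in $N_B$ bits. The sampler
takes the following inputs.

\begin{description}
\item[Schedule:] Positive functions $f_0,\ldots,f_T$ of $x$. We set
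$Z_t=\sum_xf_t(x)$, $\pi_t=f_t/Z_t$ and $Z=Z_T/Z_0$. The target is
$\pi=\pi_T$. The usual choice is the product of all the probability matrices
of the net, with those of the observed nodes raised to a power $\beta_t$ that
goes from 0 to 1. Then $\ket{\pi_0}$ is made by one multiplexor per node.

\item[Blocks:] Sets of nodes $B_1,\ldots,B_T$. The update $M_t(y|x)$ redraws
the nodes in $B_t$ from $\pi_t$, conditioned on all the other nodes.

\item[Threshold:] A number $w_*>0$. We let $\Lambda\geq1$ be a known bound on
$|\ln w_*|$ and on all $|\ln f_t(x)|$.
\end{description}

A classical AIS run draws $x_0$ from $\pi_0$, and $x_t$ from
$M_t(\cdot|x_{t-1})$ for $t=1,\ldots,T$. It computes
\begin{equation}
w=\prod_{t=1}^T\frac{f_t(x_{t-1})}{f_{t-1}(x_{t-1})}\;,
\end{equation}
and accepts $x_T$ with probability $\min(1,w/w_*)$. Since $M_t$ preserves
$f_t$, induction on $t$ gives the identity of Refs.\cite{Jar,Neal},
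\begin{equation}
\EE[w\,;\,x_T=x]=Z\pi(x)\;.
\label{eq-neal}
\end{equation}
Here $\EE$ averages over runs, and the semicolon restricts the average to an
event. Two numbers describe the quality of the classical method.

\begin{description}
\item[Acceptance probability:] $p=\EE\min(1,w/w_*)$.

\item[Clipped weight:] $\eta=\EE\max(w-w_*,0)/Z$. By Eq.(\ref{eq-neal}),
$p=(1-\eta)Z/w_*$, and an accepted sample is within total variation distance
$\eta$ of $\pi$.
\end{description}

A {\bf query} is one coherent Gibbs update, or one coherent evaluation of
$\ln f_t(x)$, with the index $t$ in superposition. Sec.\ref{sec-circuit} gives
the exact operators and their cost for a sparse net.

\begin{claim}[Annealed sampling]\label{cl-upper}
Suppose $\eta\leq1/2$, $0<\eps\leq1/2$, and $p_0\leq p$ is known. There is a
circuit that uses
\begin{equation}
O\left(\sqrt{\frac{T}{p_0}\log\frac{1}{\eps p_0}}\right)
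\end{equation}
queries and $O(1/\sqrt{p_0})$ preparations of $\ket{\pi_0}$ or their inverses,
and raises a flag with probability at least $3/4$. When the flag is raised, the
output is within trace distance $\sqrt{\eta}+\eps$ of $\ket{\pi}$, and measuring
it gives a sample within total variation distance $2\eta+\eps$ of $\pi$. Apart
from the scratch space of a query, the circuit has
$N_B+O(\log\frac{T\Lambda}{\eps p_0})$ qubits.
\end{claim}

For the second result, consider the net
$\underline{u}\rightarrow\underline{e}\leftarrow\underline{u}'$ with uniform
priors and with $\underline{e}$ observed. Its posterior is proportional to the
likelihood $f(u,u')$, which we take to be symmetric. A {\bf row query} is any
unitary that is controlled by a value $u$ and depends on the net only through
the row $f(u,\cdot)$. Evaluations of $f$, the multiplexors of Quibbs, and Gibbs
updates of either node at any temperature are all row queries.

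\begin{claim}[Cold starts]\label{cl-lower}
There are constants $c,k_0>0$ such that, for all integers $m\geq1$ and
$k\geq\max(k_0,\log_2m)$, there is a family of such nets with these properties.
Each net has $N_B=200k$, a Gibbs sweep with gap $\delta\geq c/m$, and a given
starting state with posterior probability $P(x_0)\geq2^{-23k}$. Any quantum
algorithm that samples the posterior of every net in the family to total
variation distance $1/2$ makes at least $c\,mk$ row queries.
\end{claim}

The classical Gibbs sampler needs $O(\delta^{-1}\log\frac1{P(x_0)})=O(mk)$
sweeps on these nets, so the bound is tight. Taking $m=2^k$ rules out any cost
$\delta^{-\alpha}P(x_0)^{-\beta}\,{\rm poly}(N_B)$ with $\alpha,\beta\geq0$ and
$\alpha+23\beta<1$. Hence a sampler that keeps the $\delta^{-1/2}$ of Quibbs,
and is promised nothing more, must also pay some power of $1/P(x_0)$. Claim
\ref{cl-lower} is a black box statement. It does not cover nets given by short
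explicit tables.

\section{The Sampling Circuit}
\label{sec-circuit}

In this section we prove Claim \ref{cl-upper}. Dividing $f_T$ by $w_*$ changes
neither $\pi$ nor the updates, and at most doubles $\Lambda$. So we assume
$w_*=1$.

\subsection{Gibbs Projectors}

Let $U_t$ be a multiplexor that, controlled by the nodes outside $B_t$, takes
$\ket{0}_{B_t}$ to the q-sample of the conditional distribution of $B_t$. Then
$\Pi_t=U_t\,\ket{0}\bra{0}_{B_t}\,U_t^\dagger$ is an orthogonal projector, and
\begin{equation}
\av{y|\Pi_t|x}=\sqrt{M_t(y|x)M_t(x|y)}=M_t(y|x)\sqrt{f_t(x)/f_t(y)}\;.
\label{eq-proj}
\end{equation}
A coherent Gibbs update is the operator
$\sum_t\ket{t}\bra{t}\otimes(2\Pi_t-1)$, possibly controlled.

Suppose the Markov blankets and the numbers of states per node are bounded.
Then the nodes split into $O(1)$ classes, with no node in the blanket of
another node of its class. Take these classes as the blocks, and let $\beta_t$
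and $B_t$ be easy to compute from $t$. A query then costs $O(N_B)$ small
multiplexors and arithmetic operations, like one classical sweep, and it needs
no quantum memory access.

For a path $\vec x=(x_0,\ldots,x_T)$, let $\Pr(\vec x)$ be its probability in a
classical run. Note that
\[
\prod_{t=1}^T\frac{f_t(x_{t-1})}{f_t(x_t)}=\frac{w\,f_0(x_0)}{f_T(x_T)}\;.
\]
Together with Eq.(\ref{eq-proj}), this gives
\begin{equation}
\sqrt{\pi_0(x_0)}\prod_{t=1}^T\av{x_t|\Pi_t|x_{t-1}}
=\Pr(\vec x)\sqrt{\frac{w}{Z\pi(x_T)}}\;.
\label{eq-path}
\end{equation}
The bare product of projectors thus weights each path by $\sqrt{w}$, whereas
the classical method weights it by $\min(w,1)$. The ratio of the two weights is
$e^{-|\ln w|/2}$. Define
\begin{equation}
\ket{\phi}=\sum_{\vec x}\Pr(\vec x)\sqrt{\frac{w}{Z\pi(x_T)}}\;
e^{-|\ln w|/2}\,\ket{x_T}\;.
\label{eq-phi}
\end{equation}

\begin{claim}\label{cl-phi}
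$\|\phi\|^2\geq p(1-\eta)$. The normalized state is within trace distance
$\sqrt\eta$ of $\ket{\pi}$, and its measurement is within total variation
distance $2\eta$ of $\pi$.
\end{claim}
\proof
Let $\chi(x)=\EE[\min(w,1);x_T=x]/(Z\pi(x))$. By Eq.(\ref{eq-neal}),
$0\leq\chi\leq1$ and $\sum_x\pi\chi=1-\eta$. Therefore
\[
(1-\eta)^2\leq\sum_x\pi\chi^2\leq1-\eta\;.
\]
Eq.(\ref{eq-phi}) says that $\av{x|\phi}=\sqrt{Z\pi(x)}\,\chi(x)$. Hence
$\|\phi\|^2\geq Z(1-\eta)^2=p(1-\eta)$, and
\[
\frac{|\av{\pi|\phi}|^2}{\|\phi\|^2}=\frac{(1-\eta)^2}{\sum_x\pi\chi^2}
\geq1-\eta\;.
\]
The measured distribution is pointwise at least $\pi\chi^2$, which is at most
$\pi$. So its distance from $\pi$ is at most $1-\sum_x\pi\chi^2\leq2\eta$.
\qed

\subsection{The Demon Register}

The factor $e^{-|\ln w|/2}$ depends on the whole path, which the circuit never
stores. We produce it as the overlap of a register with a shifted copy of
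itself. We call this register a demon, after Ref.\cite{Creutz}. In the Fourier
basis, the construction is related to the Cauchy integral for $e^{-|z|}$ used in
Ref.\cite{LCHS}.

Let $\omega=\eps/(4T)$ and $s=e^{-\omega/2}$. Let $Y$ be the least power of 2
with $\omega Y\geq6T\Lambda+2\ln(8/\eps)$. The demon has
$\log_2Y=O(\log(T\Lambda/\eps))$ qubits. It starts in the state
\[
\ket{g}\propto\sum_{j=0}^{Y-1}s^j\ket{j}\;,
\]
which is a product of one-qubit states. Let $X$ add 1 modulo $Y$. Summing two
geometric series gives
\begin{equation}
\av{g|X^j|g}=\frac{s^{|j|}+s^{Y-|j|}}{1+s^Y}\qquad\mbox{for }|j|\leq Y\;.
\label{eq-overlap}
\end{equation}

Let $\ell_t(x)$ be the integer nearest to $\ln f_t(x)/\omega$, and define
\begin{equation}
A_t=\sum_x\ket{x}\bra{x}\otimes X^{\ell_t(x)}\;,\qquad
Q_t=A_t^\dagger\Pi_tA_t\;.
\end{equation}
Each $Q_t$ is again an orthogonal projector. The operator
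$\sum_t\ket{t}\bra{t}\otimes(2Q_t-1)$ costs $O(1)$ queries.

\begin{claim}\label{cl-demon}
The vector
$\ket{\phi'}=\bra{g}A_TQ_T\cdots Q_1A_0^\dagger\ket{\pi_0}\ket{g}$ satisfies
$\|\phi'-\phi\|\leq\frac{\eps}{2}\|\phi\|$.
\end{claim}
\proof
We have
\[
A_TQ_T\cdots Q_1A_0^\dagger=
(\Pi_TA_TA_{T-1}^\dagger)\cdots(\Pi_1A_1A_0^\dagger)\;.
\]
Along the path $\vec x$, the demon is shifted by
$j=\sum_t[\ell_t(x_{t-1})-\ell_{t-1}(x_{t-1})]$. So $\ket{\phi'}$ is given by
Eq.(\ref{eq-phi}) with $\av{g|X^j|g}$ in place of $e^{-|\ln w|/2}$.

Now $|\omega j-\ln w|\leq T\omega=\eps/4$, so $s^{|j|}$ is within a factor
$e^{\pm\eps/8}$ of $e^{-|\ln w|/2}$. Also $|\omega j|\leq3T\Lambda$. By
Eq.(\ref{eq-overlap}) and the choice of $Y$,
\[
1\leq\av{g|X^j|g}\,s^{-|j|}\leq1+s^{Y-2|j|}\leq1+\eps/8\;.
\]
Each term of Eq.(\ref{eq-phi}) therefore changes by a factor between
$1-\eps/2$ and $1+\eps/2$. All terms are nonnegative, so the same is true of
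each component of $\ket{\phi}$.
\qed

\subsection{Assembling the Circuit}

The next claim is a form of the noncommutative fast-forwarding theorem of
Ref.\cite{FRQSP}, and we take no credit for it. Appendix \ref{app-ff} proves
this form with an explicit circuit.

\begin{claim}\label{cl-ff}
Let $Q_1,\ldots,Q_T$ be any orthogonal projectors, and let $T$ and
$K\geq\sqrt T$ be powers of 2. There is a circuit with $O(\log TK)$ ancillas,
$2K$ controlled uses of $\sum_t\ket{t}\bra{t}\otimes(2Q_t-1)$, and
$O(K\log^2TK)$ other gates, whose block with all ancillas in $\ket{0}$ equals
\[
\frac{Q_T\cdots Q_1+E}{\sqrt2}\;,\qquad\|E\|\leq e^{-K^2/(2T)}\;.
\]
\end{claim}

We can now prove Claim \ref{cl-upper}. Pad the list of $Q_t$ with identities
until its length is a power of 2. Choose
$K=O(\sqrt{T\log\frac{1}{\eps p_0}})$ so that $\|E\|\leq\eps\sqrt{p_0/8}$. By
Claim \ref{cl-phi}, this is at most $\frac\eps2\|\phi\|$. The circuit does the
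following.
\begin{itemize}
\item Prepare $\ket{\pi_0}\ket{g}$ and apply $A_0^\dagger$.
\item Apply the circuit of Claim \ref{cl-ff}.
\item Apply $A_T$ and undo the preparation of $\ket{g}$.
\item Raise the flag if the demon and the ancillas are all zero.
\end{itemize}
By Claim \ref{cl-demon}, the flagged component is $\ket{\tilde\phi}/\sqrt2$ with
$\|\tilde\phi-\phi\|\leq\eps\|\phi\|$. So the flag has probability at least
$p_0/16$, and the normalized states $\tilde\phi$ and $\phi$ are within trace
distance $\eps$. Fixed-point amplitude amplification \cite{YLC} raises the flag
probability to $3/4$ with $O(1/\sqrt{p_0})$ uses of this circuit and its inverse,
without changing the normalized flagged state. Claim \ref{cl-phi} then gives the
stated errors.

\section{Comparison With Earlier Bounds}

In this section we show that Claim \ref{cl-upper} recovers the scaling of
quantum simulated annealing, that it can be exponentially smaller than the
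earlier bounds, and that it is nearly optimal. With $T=1$ and an empty block,
it also recovers the bound of Ref.\cite{LYC} up to the logarithm.

\subsection{Schedules With a Gap}

Suppose the schedule consists of $S$ sweeps of $O(1)$ blocks each. Let sweep $j$
be done at a fixed distribution with q-sample $\psi_j$, let $D_j$ be the
product of its projectors, and put $\psi_0=\ket{\pi_0}$.

\begin{claim}
If $\|D_j-\ket{\psi_j}\bra{\psi_j}\|\leq1-\delta$ and
$\|\psi_j-\psi_{j-1}\|\leq L/S$ for all $j$, then the threshold $w_*=4Z$ gives
$\eta\leq8L^2/(3S\delta)$ and $p=(1-\eta)/4$.
\end{claim}
\proof
Put $h=L/S$, and write $D_j\cdots D_1\psi_0=a_j\psi_j+e_j$ with
$e_j\perp\psi_j$. Both $D_j$ and $D_j^\dagger$ fix $\psi_j$. Hence
$\|e_j\|\leq(1-\delta)(\|e_{j-1}\|+h)$, which gives
$\|e_j\|\leq h(1-\delta)/\delta$. Also
\[
a_j-a_{j-1}=\av{\psi_j-\psi_{j-1}|a_{j-1}\psi_{j-1}+e_{j-1}}
\geq-\frac{h^2}{2}-h\|e_{j-1}\|\geq-\frac{h^2}{\delta}\;.
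\]
So $1-a_S\leq L^2/(S\delta)$. By Eq.(\ref{eq-path}), $a_S=\EE z$ with
$z=\sqrt{w/Z}$, and $\EE z^2=1$. Finally $z^2-4\leq\frac43(z-1)^2$ for all real
$z$, so $\eta\leq\frac43\EE(z-1)^2=\frac83(1-a_S)$.
\qed

Thus $S=O(L^2/\delta)$ suffices at constant error, and Claim \ref{cl-upper}
uses $O(L/\sqrt\delta)$ queries for a path of length $L\geq1$. In this regime
$a_S$ is close to 1, so one may drop the demon and need not know $Z$.

\subsection{A Net Without a Gap}

Let $\rho=\EE[w^2]/Z^2$. Since $w-w_*\leq w^2/(4w_*)$, the threshold
$w_*=\rho Z/(4\eta_0)$ gives $\eta\leq\eta_0$ and $p\geq2\eta_0/\rho$, for any
$\eta_0\leq1/2$. At constant error, the cost is therefore
$\tilde O(\sqrt{T\rho})$.

As an example, take a uniform root bit $\underline{r}$ with an even number $n$
of children $\underline{y}_i$, each equal to $\underline{r}$ with probability
$0.9$. Give each $\underline{y}_i$ an observed child with likelihood 1 if
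$y_i=i\bmod2$, and $1/2$ otherwise. Give the root an observed child with
likelihood $2^{-r}$. Take $T=n$ and $\beta_t=t/n$, and let every block consist
of all the $\underline{y}_i$.

Given $r$, the weight is a constant times a product of $n^2$ independent
factors in $[2^{-1/n},1]$, each of relative variance $O(1/n^2)$. The values
$\EE[w|r]=P(e|r)$ differ by a factor of 2. Hence $\rho=O(1)$, and Claim
\ref{cl-upper} uses $O(\sqrt n)$ queries.

Amplitude amplification of the same classical run uses $\Omega(n)$ queries.
The probabilities $P(e)$ and $P(x_0)$ are $e^{-\Omega(n)}$. At every
temperature, both values of $r$ have probability at least $1/3$, and the
majority of the $y_i$ equals $r$ except with probability $e^{-\Omega(n)}$. So an
update of the root changes it with probability $e^{-\Omega(n)}$. The inverse gap
and the warm-start mixing time of the Gibbs sampler are then exponential, and so
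are the bounds of Refs.\cite{Quibbs,LYC,Somma,WA,HW,CAG,Zhang} for this
sampler. This net is a tree and can be solved exactly. It serves only to
separate the general bounds.

\subsection{Optimality}

\begin{claim}
Let $N=2^{N_B}$ and $500\leq T\leq N$. There are inputs with $\eta\leq1/100$
and $p=\Omega(T/N)$ for which sampling $\pi$ to distance $1/2$ takes
$\Omega(\sqrt N)=\Omega(\sqrt{T/p})$ queries.
\end{claim}
\proof
Let $x^*$ be an unknown string, and put $\gamma=T/500$. Let all values of all
$f_t$ be 1, except that $f_t(x^*)=\gamma$ for $0<t<T$ and $f_T(x^*)=100N^2$.
Let the blocks be single bits, and let $w_*=100N^2/\gamma$. Then $w>w_*$ only if
$x_0=x_{T-1}=x^*$, in which case $w=100N^2$. Since $Z\geq100N$, we get
$p\geq(1-\eta)\gamma/N$ and $\eta\leq\Pr(x_{T-1}=x^*|x_0=x^*)$.

Choose the bits at random. The average of this return probability is
$M^{T-1}(x^*|x^*)$, where $M$ is a reversible chain with nonnegative spectrum
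and stationary distribution $\pi_1$. A standard identity \cite[Ch.10]{LP} says
that
\[
\sum_{t\geq0}[M^t(x^*|x^*)-\pi_1(x^*)]=\pi_1(x^*)\,\tau\;,
\]
where $\tau$ is the mean time to hit $x^*$ from $\pi_1$. For $\gamma=1$, the
eigenvalues of the hypercube give
$\tau=\sum_{j\geq1}\binom{N_B}{j}N_B/j\leq4N$. Increasing $\gamma$ only makes
$x^*$ easier to hit. The terms of the sum are nonnegative and nonincreasing,
so the return probability is at most $\gamma/N+4\gamma/T\leq1/100$.

Some fixed sequence of bits does as well, and by symmetry it works for every
$x^*$. Each query can be simulated with $O(1)$ tests of whether $x=x^*$. Since
$\pi(x^*)\geq0.99$, a sampler finds $x^*$ with constant probability. This takes
$\Omega(\sqrt N)$ tests \cite{BBBV}.
\qed

\section{Cold Starts}

In this section we prove Claim \ref{cl-lower}. The notation is independent of
the last two sections. The nets are built from a graph made of clusters. A
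fraction $1/m$ of certain edges lead to another cluster, and we will show that a
quantum algorithm cannot favor those edges.

\subsection{Definition of the Nets}

We use Friedman's theorem \cite{Friedman} for degree 4. For two independent
uniform permutations of $n$ points, the sum of their matrices and their
transposes has second eigenvalue at most $3.5$ with probability $1-O(1/n)$. When
this happens, we call the pair {\bf expanding}.

Fix an expanding pair $h_1,h_2$ on a set of $2^k$ {\bf clusters}. Let $n$ be a
multiple of $m$. The vertex set $V$ consists of the pairs $(b,j)$, where $b$ is
a cluster and $1\leq j\leq n$. Fix a root $v_0$. Call a vertex {\bf far} if its
cluster is at distance at least $R=\lfloor k/2\rfloor$ from that of $v_0$, in the
graph of $h_1,h_2$. At most $3^R=o(2^k)$ clusters are not far.

For $i=1,2$, let $\tau_i(b,j)=(h_i(b),j)$ if $j\leq n/m$, and
$\tau_i(b,j)=(b,j)$ otherwise. Let $\sigma_i,\alpha_i,\alpha_i'$ be independent
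uniform permutations of $V$ that preserve every cluster, and put
$\sigma_{i+2}=\alpha_i\tau_i\alpha_i'$. The graph $G$ has an edge of color $i$
from $v$ to $\sigma_iv$, for $i=1,\ldots,4$. We call the eight maps
$\sigma_i^{\pm1}$ {\bf moves}.

As in Ref.\cite{Glued}, each vertex gets an independent uniform {\bf name}
$\lambda(v)\in\{1,\ldots,N\}$. The algorithm is told $u_0=\lambda(v_0)$. A
{\bf graph query} takes a number $u$ and a move $\sigma$. If $u$ is the name of
exactly one vertex $v$, it adds $\lambda(\sigma v)$ to an answer register,
modulo $N+1$. Otherwise it does nothing.

Call the instance {\bf good} if the names are distinct and $\sigma_1,\sigma_2$
are expanding on every cluster. This fails with probability
$O(|V|^2/N+2^k/n)$. For a good instance and $1\leq u,u'\leq N$, define
\begin{align}
W(u,u')&=\#\{(v,\sigma):\lambda(v)=u,\ \lambda(\sigma v)=u'\}
+N^{-3}(\delta_u^{u_0}+\delta_{u'}^{u_0})\;,\\
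f(u,u')&=W(u,u')+d(u)\,\delta_u^{u'}\;,\qquad d(u)=\sum_{u'}W(u,u')\;,
\end{align}
where $\delta_u^{u'}$ is the Kronecker delta. The likelihood of the net is
proportional to $f$.

A Gibbs update of either node is one step of the lazy random walk with weights
$W$. The $N^{-3}$ term makes this walk irreducible on all of $\{1,\ldots,N\}$.
The row $f(u,\cdot)$ is determined by $u_0$ and eight graph queries. So a row
query costs 16 graph queries, counting the uncomputation. The state
$x_0=(u_0,u_0)$ has $P(x_0)\geq1/(3|V|)$. The marginal of $\underline{u}$ is
within $O(N^{-2})$ of uniform on the names of the vertices.

\begin{claim}\label{cl-gap}
For a good instance, the lazy walk and the Gibbs sweep have gap
$\Omega(1/m)$.
\end{claim}
\proof
The nonzero eigenvalues of the sweep are the squares of those of the lazy walk,
so it suffices to treat the walk. Identify vertices with their names. For a real
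function $\varphi$, let
$\cale=\sum_{u,u'}W(u,u')(\varphi(u)-\varphi(u'))^2$. Let $\bar\varphi$ be the
mean of $\varphi$ on $V$. We must show that
$\sum_ud(u)(\varphi(u)-\bar\varphi)^2=O(m\cale)$.

Let $\varphi_b$ be the mean on cluster $b$, and let $b(v)$ be the cluster of
$v$. Expansion inside the clusters gives
$\sum_v(\varphi(v)-\varphi_{b(v)})^2=O(\cale)$. For $\sigma=\sigma_{i+2}$,
\[
(\varphi_{b(v)}-\varphi_{b(\sigma v)})^2\leq3\left[
(\varphi_{b(v)}-\varphi(v))^2+(\varphi(v)-\varphi(\sigma v))^2
+(\varphi(\sigma v)-\varphi_{b(\sigma v)})^2\right].
\]
Summing over $v$ and $i=1,2$ gives
$\frac nm\sum_{i,b}(\varphi_b-\varphi_{h_i(b)})^2=O(\cale)$. Expansion of
$h_1,h_2$ then gives $n\sum_b(\varphi_b-\bar\varphi)^2=O(m\cale)$. Hence
$\sum_v(\varphi(v)-\bar\varphi)^2=O(m\cale)$.

The $N^{-3}$ term of $W$ contributes at most
\[
2N^{-3}\sum_u(\varphi(u)-\varphi(u_0))^2+3N^{-2}(\varphi(u_0)-\bar\varphi)^2
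\]
to the sum, which is also $O(m\cale)$.
\qed

\subsection{Removing the Names}

Fix an algorithm with $q\geq1$ graph queries, written as unitaries
$U_0,\ldots,U_q$ with queries in between. Say that it {\bf escapes} if it
outputs the name of exactly one vertex, and that vertex is far. We first replace
the escape probability by a quantity that makes sense on arbitrarily large
graphs. The tool is the compressed oracle of Ref.\cite{Zhandry}, with names
looked up in its database as in Ref.\cite{DFMS}.

Give each vertex a register with a blank state $\ket{0}$ and name states
$\ket{1},\ldots,\ket{N}$. Choosing the names at random is equivalent to starting
each register in $\ket{+}=N^{-1/2}\sum_{u\geq1}\ket{u}$. For a given $u\geq1$,
let $H_v$ project on the event that register $v$ holds $u$ and no other
register does. For $u=0$, put $H_v=0$. Let $C_v$ add the content of register $v$
to the answer register. For given $u$ and $\sigma$, a graph query is
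\[
O=\sum_vH_vC_{\sigma v}H_v+1-\sum_vH_v\;.
\]

Let $F$ exchange $\ket{0}$ and $\ket{+}$ and fix their orthogonal complement.
Define $\tilde C_v=F_vC_vF_v$ and
\begin{equation}
\tilde O=\sum_vH_v\tilde C_{\sigma v}H_v+1-\sum_vH_v\;.
\end{equation}
The $H_v$ are mutually orthogonal, so $\|\tilde O\|\leq1$. Starting with all
vertex registers blank, define
\begin{equation}
A(G)=\Big\|\Big(\sum_{v\ {\rm far}}H_v\Big)
U_q\tilde O\cdots U_1\tilde OU_0\tilde C_{v_0}\ket{\rm start}\Big\|^2\;.
\label{eq-A}
\end{equation}
In the last projector, $u$ is the content of the output register.

\begin{claim}\label{cl-names}
For every $G$, the escape probability, averaged over the names, is within
$O(q|V|^2/\sqrt N)$ of $A(G)$.
\end{claim}
\proof
Conjugate the true computation by $F$ on all vertex registers. The registers
then start blank, and $C_v$ becomes $\tilde C_v$. The first operator,
$\tilde C_{v_0}$, hands $u_0$ to the algorithm. The result is Eq.(\ref{eq-A})
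with each $H_v$ replaced by its conjugate.

Since $\av{u|F|u}=1-1/N$, conjugation changes $\ket{u}\bra{u}$ by at most
$\sqrt{2/N}$ in norm. Each $H_v$ is a tensor product of $|V|$ such projectors
or their complements, so it changes by at most $|V|\sqrt{2/N}$. Each query, and
the final projector, thus changes by at most $3|V|^2\sqrt{2/N}$. All the factors
are contractions, so these errors add.
\qed

\subsection{Letting the Clusters Grow}

Now hold $N$, $m$, $k$ and the unitaries $U_j$ fixed, and let $n$ vary. For
large $n$ there are more vertices than names, and $\tilde O$ no longer
approximates an oracle. However, Eq.(\ref{eq-A}) still defines a number in
$[0,1]$, and that is all we need. Let $\bar A(n)$ be the average of $A(G)$ over
$G$. We compare $\bar A(n)$ with its limit by the polynomial method. This method
is applied to a size parameter in the same way in Refs.\cite{AS,ACL,CGTV}.

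\begin{claim}\label{cl-rational}
For multiples $n\geq2q$ of $m$, $\bar A(n)$ is a polynomial in $n$ divided by
$\prod_{j=0}^{2q-1}(n-j)^{4q}$.
\end{claim}
\proof
Expand the vector in Eq.(\ref{eq-A}) as a sum over histories, that is,
sequences of computational basis states. At a query there are two
possibilities. If no vertex is the only holder of $u$, nothing changes.
Otherwise some non-blank vertex $v$ is the only holder, and only the answer and
register $\sigma v$ can change. In that case we say that the history uses the
edge between $v$ and $\sigma v$ that belongs to the move $\sigma$. The used edges
form a connected subgraph that contains $v_0$ and has at most $q$ edges. All
registers outside it stay blank.

$A(G)$ is a sum over pairs of histories with the same final state. Group the
pairs by the union $\Gamma$ of their used edges, with $v_0$ as root and with the
holder of the output marked. The matrix elements do not depend on the identities
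of the vertices. So the total contribution $c_\Gamma$ of a group depends only
on the isomorphism type of the rooted, marked, colored, directed graph $\Gamma$.
Thus
\[
A(G)=\sum_\Gamma c_\Gamma\,I_\Gamma(G)\;,
\]
where $\Gamma$ runs over the finitely many types with at most $2q$ edges, and
$c_\Gamma$ does not depend on $G$ or $n$. Here $I_\Gamma(G)$ counts the
injective embeddings of $\Gamma$ that send the root to $v_0$ and the mark to a
far vertex. There is at most one, because the colors determine it.

To average $I_\Gamma$, sum over the assignments of clusters to the vertices of
$\Gamma$ that put the root in the cluster of $v_0$ and the mark in a far
cluster. Write $(n)_j=n(n-1)\cdots(n-j+1)$. An assignment with $\nu_b$ vertices
in cluster $b$ can be placed in $V$ in $\frac1n\prod_b(n)_{\nu_b}$ ways. This is
a polynomial in $n$.

Now fix a placement and a color $i$. Let $\Gamma$ have $e_{bb'}$ edges of that
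color from $b$ to $b'$. Let $n_{bb'}$ be the number of vertices that $\sigma_i$
sends from $b$ to $b'$, which is a fixed multiple of $n$. The probability that
$G$ contains these edges is
\begin{equation}
\frac{\prod_{b,b'}(n_{bb'})_{e_{bb'}}}
{\prod_b(n)_{\sum_{b'}e_{bb'}}\;\prod_{b'}(n)_{\sum_be_{bb'}}}\;.
\label{eq-edges}
\end{equation}
Indeed, $\alpha'$ must send each tail to a position that $\tau$ takes to the
right cluster, and $\alpha$ must then send the images to the prescribed heads.
For colors 1 and 2, the same formula holds with $n_{bb'}=n\delta_b^{b'}$. The
colors are independent. Altogether, the denominator has at most $4q$ factors
$n-j$, each with $0\leq j<2q$.
\qed

\begin{claim}\label{cl-markov}
$\bar A(\infty)=\lim_n\bar A(n)$ exists. For multiples $n\geq128mq^4$ of $m$,
\[
\bar A(n)\leq\bar A(\infty)+O(mq^8/n)\;.
\]
\end{claim}
\proof
Let $D=8q^2$, the degree of the denominator in Claim \ref{cl-rational}. Since
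$\bar A$ is bounded, the numerator has degree at most $D$. So
\[
\bar A(n)=\frac{a(1/n)}{\Delta(1/n)}\;,\qquad
\Delta(y)=\prod_{j=0}^{2q-1}(1-jy)^{4q}\;,
\]
with $\deg a\leq D$ and $\bar A(\infty)=a(0)$. For $n\geq2q$ we have
$0\leq1-\Delta(1/n)\leq\min(1,8q^3/n)$. In particular $|a(1/n)|\leq1$.

Let $j_0=2D^2=128q^4$, and let $\|\cdot\|$ denote the maximum modulus on the
interval $[0,1/(mj_0)]$. Markov's inequality for polynomials gives
$\|a'\|\leq2D^2mj_0\|a\|$. Every point of the interval is within $1/(2mj_0^2)$
of a point $1/(mj)$ with $j\geq j_0$. Hence $\|a\|\leq1+\|a\|/2$. It follows
that $\|a\|\leq2$ and $\|a'\|\leq8D^4m$. Therefore
\[
\bar A(n)\leq a(1/n)+\frac{8q^3}{n}\leq a(0)+\frac{8D^4m+8q^3}{n}\;.
\]
\qed

\begin{claim}\label{cl-tree}
$\bar A(\infty)\leq q/(mR)$.
\end{claim}
\proof
Let $n\rightarrow\infty$, and reveal one at a time the edges that can be reached
from $v_0$ in $q$ moves. Their number is bounded. By Eq.(\ref{eq-edges}), each
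new edge leads to a vertex already seen with probability $O(1/n)$, and it changes
the cluster with probability at most $1/m+O(1/n)$. So, with probability tending
to 1, the vertices $\xi v_0$ are distinct, as $\xi$ runs over the reduced words
of at most $q$ moves.

On that event, the computation in Eq.(\ref{eq-A}) takes place on one fixed
colored tree. Only the last projector depends on the clusters. Hence
\[
A(G)=\sum_{\xi:\ \xi v_0\ {\rm far}}\mu(\xi)\;,
\]
where the numbers $\mu(\xi)\geq0$ do not depend on $G$ or $n$, and sum to at
most 1. For a fixed word $\xi$, the path to $\xi v_0$ changes cluster at most
$q/m+o(1)$ times on average. To reach a far vertex it must do so at least $R$
times. This has probability at most $q/(mR)+o(1)$.
\qed

\subsection{Choice of Parameters}

To finish the proof of Claim \ref{cl-lower}, take
\[
q=\lfloor mR/10\rfloor\;,\qquad n=m2^{20k}\;,\qquad N=2^{100k}\;.
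\]
Since $m\leq2^k$, we have $q\leq2^{2k}$ and $|V|\leq2^{22k}$. Let the family
consist of the good instances. They have the stated $N_B$ and $P(x_0)$, and Claim
\ref{cl-gap} gives the gap.

As $k\rightarrow\infty$, a random instance is good with probability $1-o(1)$.
By Claims \ref{cl-names}, \ref{cl-markov} and \ref{cl-tree}, an algorithm with
$q$ graph queries escapes with probability at most $1/10+o(1)$. On a good
instance, the posterior gives the names of far vertices probability $1-o(1)$.
So a sampler with error $1/2$ escapes with probability at least $1/2-o(1)$. For
large $k$, it must therefore make more than $q/16=\Omega(mk)$ row queries.

The proof used only the value of $\underline{u}$. The same bound thus holds for
sampling the stationary distribution of the lazy walk, which is a reversible,
irreducible Markov chain on the known set $\{1,\ldots,N\}$.

\appendix
\section{Appendix: Products of Projectors}
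\label{app-ff}

In this appendix we prove Claim \ref{cl-ff}. The counter used below comes from
Ref.\cite{BJY}. Cascades that act on all time labels with one query, and
factorizations of them, appear in Refs.\cite{CGWZ1,CGWZ2}.

\subsection{A Generating Function}

Let $\kappa=K/T$, $r=e^{-2\kappa}$ and $R_t=2Q_t-1$. Define
\[
h(z)=\frac{(1+r)(1+z)}{2(1+rz)}\;,\qquad
G(z)=h(zR_T)\cdots h(zR_1)=\sum_{i\geq0}G_iz^i\;.
\]
Since $h(1)=1$ and $h(-1)=0$, we have $G(1)=Q_T\cdots Q_1$. The function $G$ is
analytic for $|z|<e^{2\kappa}$. On the circle $|z|=e^\kappa$ we have
$|1+rz|=\sqrt r\,|1+z|$, so $|h(\pm z)|=\cosh\kappa$ and
$\|G(z)\|\leq e^{T\kappa^2/2}$.

On that circle, the tail $E_j=\sum_{i>j}G_i$ is the coefficient of $z^j$ in the
Laurent series of $G(z)/(z-1)$. For a unit vector $\psi$, Bessel's inequality
gives
\[
\sum_{j\geq0}e^{2\kappa j}\|E_j\psi\|^2\leq
\frac{e^{T\kappa^2}}{e^{2\kappa}-1}\leq\frac{e^{T\kappa^2}}{2\kappa}\;.
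\]
Put $E=-\frac1K\sum_{j=K}^{2K-1}E_j$. By the Cauchy--Schwarz inequality,
\[
\|E\|^2\leq\frac{e^{T\kappa^2-2\kappa K}}{2\kappa K}
=\frac{T}{2K^2}\,e^{-K^2/T}\leq e^{-K^2/T}\;.
\]

\subsection{The Circuit}

Add a label register with a port state $\ket{o}$, memory states
$\ket{t,{\rm mem}}$ and loss states $\ket{t,{\rm loss}}$. Put $c=(1+r)/2$ and
\[
\ket{\bar t\,}=\sqrt{\tfrac{2c}{1+c}}\,\ket{t,{\rm mem}}
+\sqrt{\tfrac{1-c}{1+c}}\,\ket{t,{\rm loss}}\;.
\]
Let $S_t$ act on the span of $\ket{o}$ and $\ket{\bar t\,}$ as
\[
\begin{pmatrix}c&\sqrt{1-c^2}\\ \sqrt{1-c^2}&-c\end{pmatrix},
\]
and as the identity on its complement. Its block on
$\ket{o},\ket{t,{\rm mem}}$ has diagonal entries $c$ and $-r$, and off-diagonal
entries $d=\sqrt{(1-r^2)/2}$.

Add also a counter modulo $2K$. Start with the label at $o$ and the counter in
uniform superposition. For $j=0,\ldots,2K-1$, perform the following round.
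\begin{itemize}
\item If the counter is 0, apply $S_T\cdots S_1$.
\item If the label is $(t,{\rm mem})$, apply $R_t$ to the system.
\item If the label is not a memory state, subtract 1 from the counter.
\end{itemize}
Memory states always have counter 0. The input component with counter $j$
reaches counter 0 in round $j$. The port and loss outputs of round $j$ are not
touched again, and they end with counter $j$.

Let $a_j$ be the system vector that enters $S_t$ at the port in round $j$, and
let $b_j$ be the vector in memory $t$. The port output is $ca_j+db_j$, and
$b_{j+1}=R_t(da_j-rb_j)$ with $b_0=0$. So stage $t$ multiplies the series
$\sum_ja_jz^j$ by
\[
c+d^2zR_t(1+rzR_t)^{-1}=h(zR_t)\;.
\]
For an input $\psi$, the final port component is therefore
$(2K)^{-1/2}\sum_j\ket{j}\sum_{i\leq j}G_i\psi$. Project the counter on the
uniform superposition of $K\leq j<2K$. This leaves $(G(1)+E)\psi/\sqrt2$, as
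required.

It remains to count gates. Multiplying $3\times3$ matrices shows that
$S_2S_1=J'\hat SJ$. Here $\hat S$ acts on $\ket{o},\ket{\bar1}$ like $S_1$ with
$c^2$ in place of $c$, and
\[
J=\frac{1}{\sqrt{1+c^2}}\begin{pmatrix}c&1\\1&-c\end{pmatrix},\qquad
J'=\frac{1}{\sqrt{1+c^2}}\begin{pmatrix}1&-c\\c&1\end{pmatrix}
\]
act on $\ket{\bar1},\ket{\bar2}$. The same identity holds for every pair
$S_{2i}S_{2i-1}$. The $J$ and $J'$ of one pair commute with the factors of the
other pairs. So all the $J$ merge into one controlled gate on the lowest bit of
$t-1$, and so do all the $J'$. Between them stands a product of the same kind
with $T/2$ factors. Iterating, we write $S_T\cdots S_1$ as $O(\log T)$ multiply
controlled one-qubit gates. One round thus costs $O(\log^2TK)$ elementary
gates.

\end{document}
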